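\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{What Does Daisyworld Maximise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf Simulations have suggested that daisyworld settles into the state containing most life. We test this principle analytically. For the stochastic 2D model, with fast regrowth and small mutations, we derive the stationary distribution of the planetary albedo for any lattice size, heat diffusivity and heat capacity. It has Boltzmann form with an explicit free energy, and shows that a large planet maximises the lifetime of its daisies, not their number. For the original 0D model we prove the maximum life principle for any number of species at the standard parameter values, and identify exactly those sets of species for which it holds at all parameter values.}
\end{abstract}

\maketitle

\section{Introduction}

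A free energy allows the state of a physical system to be predicted without following its motion. An ecosystem coupled to its climate need not possess any such quantity. Even when it does, simulation may not identify it, because different candidates can have their optima close together.

Daisyworld is the usual setting for this question. In the 0D model of Watson and Lovelock (1983), daisies of different albedo compete for ground and alter the temperature on which their growth depends. The 2D model (von Bloh et al., 1997; Ackland et al., 2003) adds a lattice, heat diffusion and mutation. Ackland (2004) argued that these models do not maximise entropy production, but obey a Gaia principle of maximum life. In 2D his evidence was a simulation in which the temperature settled where the death rate was least. In 0D, with two or three species, he found that the stable solution was the one with least bare ground.

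The two-species equations were solved by Saunders (1994). Variants with more species were studied by Lenton and Lovelock (2001) and Pujol et al.\ (2005), and a fitness-based treatment was given by Wood and Coe (2007). Wood et al.\ (2006) found by simulation that the state of maximum growth is unstable if the preferred temperature can mutate as well as the albedo. The field is reviewed by Wood et al.\ (2008). General theory guarantees an optimisation principle when the environment acts through a single variable (Metz et al., 2008), but daisyworld has two, free space and temperature. We know of no proof of the Gaia principle for many species, and no calculation of the stationary state of the 2D model.

Boltzmann distributions are known in population genetics for mutations so rare that each is fixed or lost before the next (Sella and Hirsh, 2005; Lehmann, 2012; see also Champagnat and Lambert, 2007). Frequent small mutations in a well-mixed population were treated by Champagnat and Hass (2023). Spatial structure is known to weight survival and fecundity differently (D\'ebarre et al., 2014). Closest to our 2D calculation is the work of Mullon et al.\ (2024), who express the selection gradient on a trait that alters a lasting, spatially extended environment as a sum of effects weighted by relatedness. The derivative of our free energy is a gradient of that kind. In daisyworld, however, every birth carries a mutation and the population is never uniform. We therefore obtain the stationary distribution directly, with an error bound, by the generator form of Stein's method (Barbour, 1990).

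There are five results, numbered (I)--(V) below. The first three account for the temperature observed in 2D, and show that it contradicts the Gaia principle. The last two prove the principle in 0D and establish its limits.

\section{Methods}

We use the 2D model in continuous time, on a periodic square lattice of $N\geq9$ sites. Let $P_{ij}=1/8$ if $j$ is one of the eight neighbours of $i$, and zero otherwise. The temperatures obey
\begin{equation}
C\dot T_i=-D[(1-P)T]_i-\sigma T_i^4+S(1-A_i), \label{heat}
\end{equation}
with heat capacity $C>0$, diffusivity $D\geq0$ and fixed insolation $S$. The albedos $A_i$ lie in an interval $J=[A_-,A_+]\subset[0,1)$, which includes the value for bare ground. A planet of uniform albedo $A$ has temperature
\[
\Theta(A)=[S(1-A)/\sigma]^{1/4}.
\]
We take all $T_i$ in $\Theta(J)$, a condition preserved by (\ref{heat}). There are two kinds of event.

(1) The daisy at $i$ dies at rate $\gamma(T_i)$. To obtain a living stationary state, we do not allow the last daisy on the planet to die.

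(2) A bare site $i$ is seeded from an occupied site $j$ at rate $P_{ij}\beta(T_i)\phi(T_j)/\epsilon$. The seedling has albedo $A_j+r\xi$, reflected at the ends of $J$, where $\xi$ is uniform on $[-1,1]$ and $0<r\leq A_+-A_-$.

In Ackland's rules growth depends on the temperature of the bare site and the parent is picked at random, so $\phi=1$. We keep $\phi$ to cover the alternative, in which the parent's temperature matters. The parameter $\epsilon$ is the ratio of regrowth time to lifetime, about $0.01$ in his simulation. The functions $\gamma,\beta,\phi$ are any smooth positive functions on $\Theta(J)$. The usual growth parabola qualifies if $J$ is narrow enough, or if it is given a small smooth positive floor.

This defines a Feller process on a compact space, so it has a stationary state. We write $\langle\cdot\rangle$ for a stationary average and $\mathcal{G}$ for the generator. A distribution is stationary if and only if $\langle\mathcal{G}F\rangle=0$ for all continuous $F$ that are continuously differentiable in the temperatures (Ethier and Kurtz, 1986, Theorem 4.9.17). Constants $K$, and those implied by $O(\cdot)$, may depend on $N$ but not on $\epsilon$ or $r$.

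\section{Lifetime or Gaia?}

On a uniform planet a daisy lives for a time $1/\gamma$, and the gap it leaves lasts for $\epsilon/(\beta\phi)$. To leading order the bare fraction is $x=\epsilon\gamma/(\beta\phi)$. There are thus two principles to distinguish.

1/ Maximum life (Gaia): the temperature minimises $\gamma/(\beta\phi)$.

2/ Maximum lifetime: the temperature minimises $\gamma$.

Ackland identified these in the limit of fast regrowth. But the factor $\epsilon$ does not move the minimum of $x$, so they remain distinct however small it is. To find which applies, we first let $\epsilon\to0$.

Let $\mu_b$ be the stationary probability of $b$ bare sites. If $b\geq1$, some bare site adjoins a daisy, so $b$ falls at a rate of at least $1/(K\epsilon)$. It rises at a bounded rate. Balancing the fluxes gives $\mu_{b+1}\leq K\epsilon\mu_b$. One vacancy therefore has probability $O(\epsilon)$, and two or more have probability $O(\epsilon^2)$.

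Define the {\it covered process} to have no vacancies, the daisy at $i$ being replaced by a seedling of $j$ at rate
\begin{equation}
R_{ij}=\gamma(T_i)\,P_{ij}\,\phi(T_j)/\bar\phi_i,\qquad
\bar\phi_i=\sum_lP_{il}\phi(T_l). \label{rates}
\end{equation}
Take a test function $F$ on covered states. On states with one vacancy define it as its expected value were that vacancy filled at once, and set it to zero on all others. On covered states the generator now acts as that of the covered process. With one vacancy the terms in $1/\epsilon$ cancel and $\mathcal{G}F=O(1)$. Elsewhere $\mathcal{G}F=O(1/\epsilon)$. States with vacancies thus contribute $O(\epsilon)$ to $\langle\mathcal{G}F\rangle$, and every limit of stationary states as $\epsilon\to0$ is stationary for the covered process.

That process has only one stationary state, as an asymptotic coupling shows (cf.\ Hairer et al., 2011). For neighbours, $R_{ij}$ lies between two positive constants. Hence any prescribed finite sequence of births is the whole history of a unit time interval with probability bounded below, whatever the initial state and the mutations. Choose a sequence which copies an albedo back and forth between two sites until its density is bounded below on $J$, and then spreads it along a spanning tree. The resulting albedo distribution has a component common to all initial states. Two copies of the process can therefore be given identical albedos with positive probability.

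While their albedos agree, (\ref{heat}) makes the difference of their temperatures decay exponentially. The time integral of the difference of their rates is then bounded, so with positive probability they make the same jumps for ever. Any two ergodic states consequently have the same time averages, and are equal.

Finally, take $F=1/[\beta(T_i)\bar\phi_i]$ when $i$ is the only bare site, and $F=0$ otherwise. On the former states $\mathcal{G}F=-1/\epsilon+O(1)$, and on covered states $\mathcal{G}F=\gamma(T_i)/[\beta(T_i)\bar\phi_i]$. The rest contribute $O(\epsilon)$ to the average. We conclude:

(I) {\it For every lattice size and every mutation size, the stationary state converges as $\epsilon\to0$ to that of the covered process, which does not depend on the growth curve $\beta$. The mean bare fraction satisfies}
\begin{equation}
\lim_{\epsilon\to0}\frac{x}{\epsilon}
=\left\langle\frac{\gamma(T_i)}{\beta(T_i)\bar\phi_i}\right\rangle . \label{bare}
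\end{equation}

By changing $\beta$ one can move the temperature of maximum life at will, and the planet does not follow. The reason is that a site which fills quickly offers the same advantage to all its neighbours.

\section{Boltzmann Statistics in 2D Daisyworld}

We now solve the covered process for small $r$. The Fourier modes of the lattice are eigenvectors of $P$, with eigenvalues
\[
p_k=(\cos k_1+\cos k_2+2\cos k_1\cos k_2)/4 .
\]
Put $m_k=1-p_k$, which is positive for $k\neq0$, and define the following functions of temperature:
\begin{equation}
\lambda=4\sigma T^3,\qquad \ell=\frac{D+C\gamma}{\lambda},\qquad
w_k=\frac{1}{1+\ell m_k}. \label{ell}
\end{equation}
The free energy $U(T)$ and the albedo density $\pi(A)$ will turn out to be given by
\begin{equation}
\frac{dU}{dT}=\sum_{k\neq0}w_k\left[\frac{\gamma'}{\gamma}-(1+p_k)\frac{\phi'}{\phi}\right],
\qquad
\pi(A)\propto\frac{e^{-U(\Theta(A))}}{\gamma(\Theta(A))}. \label{boltz}
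\end{equation}

Let $\bar A$ be the planetary mean albedo. Write $\alpha_i=A_i-\bar A$ and $\theta_i=T_i-\Theta(\bar A)$, and put $\omega=r+|\alpha|+|\theta|$, with Euclidean norms. Functions of temperature written without an argument are evaluated at $\Theta(\bar A)$.

We first bound the fluctuations. Let $Y=\max A_i-\min A_i$. A birth increases $Y$ by at most $r$. With probability at least $\rho>0$, independent of $r$ and of the initial state, the only births in unit time are $N-1$ which spread outwards along a fixed spanning tree. They leave $Y\leq(N-1)r$. Thus
\[
Y(1)\leq I\,Y(0)+r\nu,
\]
where $I$ indicates that this event fails, and the number of births $\nu$ is dominated by a Poisson variable. In the stationary state Minkowski's inequality gives $\|Y\|_4\leq(1-\rho)^{1/4}\|Y\|_4+Kr$, so $\langle Y^4\rangle=O(r^4)$.

Between births, (\ref{heat}) implies
\[
\frac C2\frac{d|\theta|^2}{dt}\leq-\lambda_{\min}|\theta|^2+S|\theta||\alpha|,
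\]
where $\lambda_{\min}>0$ is the least value of $\lambda$ on $\Theta(J)$. At a birth $|\theta|$ changes by at most $K(Y+r)$. Hence $\langle\mathcal{G}|\theta|^4\rangle=0$ yields
\[
\langle|\theta|^4\rangle\leq K\langle|\theta|^3(Y+r)+(Y+r)^4\rangle .
\]
By H\"older's inequality,
\begin{equation}
\langle\omega^4\rangle=O(r^4),\qquad\langle\omega^3\rangle=O(r^3). \label{moment}
\end{equation}

Next we need the correlation between albedo and temperature. Write $X\simeq X'$ if
\[
|\langle\chi(\bar A)(X-X')\rangle|\leq Kr^3\,{\rm Lip}(\chi)
\]
for every Lipschitz function $\chi$ vanishing at both ends of $J$. This relation survives multiplication by a smooth function of $\bar A$. For $k\neq0$ let $\hat\alpha_k,\hat\theta_k$ be the unitary Fourier components, and let $Q$ be either $|\hat\alpha_k|^2$ or $Z_k={\rm Re}(\hat\alpha_k\hat\theta_k^*)$.

A birth changes $\bar A$ by $O(\omega)$, so $\mathcal{G}(\chi Q)=\chi\mathcal{G}Q+O(\omega^3)$. By (\ref{moment}), $\mathcal{G}Q\simeq0$. In evaluating $\mathcal{G}Q$ we may replace $R_{ij}$ by $\gamma P_{ij}$ and linearise $T_i^4$, with errors $O(\omega^3)$. We may also ignore reflection: it alters $\mathcal{G}Q$ by $O(\omega^2)$, and is possible only when some albedo is within $r$ of an end of $J$, in which case $\chi(\bar A)=O(\omega)$.

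A birth from $j$ to $i$ then leaves $\hat\theta_k$ unchanged, and adds to $\hat\alpha_k$ the amount $N^{-1/2}(A_j-A_i+r\xi)$ times the Fourier phase of site $i$. With $v=r^2/3$, the two choices of $Q$ give
\begin{align}
0&\simeq\gamma\left(-2m_k|\hat\alpha_k|^2+V+v\right), \label{aa}\\
0&\simeq-\left(\gamma m_k+\frac{Dm_k+\lambda}{C}\right)Z_k-\frac SC|\hat\alpha_k|^2, \label{at}
\end{align}
where
\[
V=\frac1N\sum_{ij}P_{ij}(A_i-A_j)^2=\frac2N\sum_{k\neq0}m_k|\hat\alpha_k|^2 .
\]
Summing (\ref{aa}) over the $N-1$ modes gives $V+v\simeq Nv$, and so $m_k|\hat\alpha_k|^2\simeq Nv/2$. Since $\Theta'=-S/\lambda$, equation (\ref{at}) becomes
\begin{equation}
m_kZ_k\simeq\tfrac12Nv\,\Theta'(\bar A)\,w_k. \label{corr}
\end{equation}

It remains to balance selection against mutation. Let $f$ have a Lipschitz second derivative on $J$, with $f'=0$ at both ends. Its extension by reflection is equally smooth, so its average over the seedlings of $j$ is $f(A_j)+vf''(A_j)/2+O(r^3)$, even near an end. Therefore
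\begin{equation}
\mathcal{G}\sum_if(A_i)=\sum_{ij}R_{ij}[f(A_j)-f(A_i)]
+\tfrac12Nv\gamma f''(\bar A)+O(\omega^3). \label{gen}
\end{equation}
Expanding (\ref{rates}),
\[
R_{ij}=\gamma P_{ij}\left[1+\frac{\gamma'}{\gamma}\theta_i
+\frac{\phi'}{\phi}\bigl(\theta_j-(P\theta)_i\bigr)\right]+O(\omega^2).
\]
The leading term contributes exactly zero to the sum in (\ref{gen}), because $P$ is symmetric. In the others put $f(A_j)-f(A_i)=f'(\bar A)(\alpha_j-\alpha_i)+O(\omega^2)$. The sum is then
\[
-\gamma f'(\bar A)\left[\frac{\gamma'}{\gamma}\,\theta\cdot(1-P)\alpha
-\frac{\phi'}{\phi}\,\theta\cdot(1-P^2)\alpha\right]+O(\omega^3).
\]
The two scalar products are $\sum_{k\neq0}m_kZ_k$ and $\sum_{k\neq0}(1+p_k)m_kZ_k$. As $f'$ vanishes at the ends of $J$, we can substitute (\ref{corr}). Averaging (\ref{gen}) and dividing by $Nv/2$ leaves
\begin{equation}
\left\langle\gamma\,[f''(\bar A)-W'(\bar A)f'(\bar A)]\right\rangle=O(r),
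\qquad W(A)=U(\Theta(A)). \label{stein}
\end{equation}

Given a Lipschitz function $\psi$, with mean $\pi(\psi)$ under the density (\ref{boltz}), choose
\[
f'(A)=e^{W(A)}\int_{A_-}^A[\psi(A')-\pi(\psi)]\,
\frac{e^{-W(A')}}{\gamma(\Theta(A'))}\,dA' .
\]
This vanishes at both ends, and $f'$, $f''$ and ${\rm Lip}(f'')$ are bounded by $K\,{\rm Lip}(\psi)$. The quantity averaged in (\ref{stein}) is now $\psi(\bar A)-\pi(\psi)$. This proves:

(II) {\it For any $N$, $C$ and $D$, the planetary albedo of the covered process has the Boltzmann distribution (\ref{boltz}), up to an error of the order of the mutation size:}
\begin{equation}
\left|\langle\psi(\bar A)\rangle-\pi(\psi)\right|\leq Kr\,{\rm Lip}(\psi).
\end{equation}
{\it Each local temperature differs from $\Theta(\bar A)$ by $O(r)$ in root mean square.}

\section{Thermal Regulation on a Large Planet}

As $N\to\infty$ the sums in (\ref{boltz}) become integrals, uniformly in $T$. Using $\ell m_kw_k=1-w_k$, we find that $U/N$ converges, up to a constant, to a function $U_\infty$ with
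\begin{equation}
U_\infty'=G\left[\frac{\gamma'}{\gamma}-\kappa\frac{\phi'}{\phi}\right],\qquad
G=\int\frac{d^2k}{(2\pi)^2}\frac{1}{1+\ell m_k},\qquad
\kappa=2-\frac{1-G}{\ell G}. \label{large}
\end{equation}
The integral is over the Brillouin zone, where $m_k$ has mean 1. Jensen's inequality gives $1/(1+\ell)<G<1$, and hence
\[
1<\kappa<2 .
\]
The lower limit is approached as $\ell\to0$. The upper is approached as $\ell\to\infty$, because $\int d^2k/m_k$ diverges.

Since $U$ is of order $N$, the distribution concentrates on the global minima of $U_\infty$. When $\phi=1$, $U_\infty'$ has the sign of $\gamma'$. Combining (I) and (II), with the limits taken in the order $\epsilon\to0$, $r\to0$, $N\to\infty$, we have:

(III) {\it The temperature concentrates on the minima of $U_\infty$. In Ackland's model ($\phi=1$), let $\gamma$ decrease strictly to a minimum at $T_d$ inside $\Theta(J)$ and increase strictly thereafter. Then the temperature converges in probability to $T_d$, whatever $\beta$, $C$ and $D$ may be, and $x/\epsilon\to\gamma(T_d)/\beta(T_d)$. Lifetime is maximised. Unless $\beta'(T_d)=0$, the amount of life is not even at a local maximum.}

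The discrepancy is substantial. With $z=(T-T_g)/17.5$\,K, $T_g=295.5$\,K and $T_d=305.5$\,K, Ackland's rates give
\[
x\propto\frac{1+(z-z_d)^2}{1-z^2},\qquad z_d=\frac47 .
\]
The minimum is at $z=(2+z_d^2-\sqrt{4+z_d^4})/(2z_d)=0.2625$, where this expression equals $1.176$. At $z_d$ it equals $49/33=1.485$. The Gaia principle therefore predicts $300.1$\,K. The temperature given by (III), which is also the one he reported, is $5.4$\,K higher and leaves 26\% more ground bare. Moreover births balance deaths, so the birth rate per site is $\gamma(T_d)$. If entropy production is measured by the birth rate, as he proposed, it is minimised.

Attaching the growth curve to the parent does not restore the principle. If $\beta=1$, an interior minimum of $U_\infty$ satisfies $\gamma'/\gamma=\kappa\phi'/\phi$, and there
\[
\frac{d\ln x}{dT}=(\kappa-1)\frac{\phi'}{\phi}.
\]
This vanishes only if $\gamma'$ and $\phi'$ vanish together. Diffusion and thermal inertia cause the failure through the single combination $D+C\gamma$ in (\ref{ell}). When both disappear, (\ref{boltz}) reduces to $\pi\propto\phi^{N-2}/\gamma^N$, and $U_\infty=\ln x$ up to a constant. In this limit, where each daisy alone sets the temperature governing its own survival and reproduction, life is maximised.

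\section{Gaia in the Original Daisyworld}

Consider now the 0D model with $M$ species. Let $c_1<\dots<c_M$ be their albedos minus the bare value $1/2$, and $a_i$ the areas they occupy. The total cover is $n=\sum a_i=1-x$, and the planetary albedo is $A_p=1/2+y$, with $y=\sum c_ia_i$. The equations are
\begin{align}
\dot a_i&=a_ig_i,\qquad g_i=xB(u_i)-\gamma, \label{ode}\\
u_i&=T_i^4=s(1-A_p)+q(A_p-A_i)=\eta(1-A_p)+q(1-A_i). \label{local}
\end{align}
Here $\gamma>0$ is constant, $s$ is the insolation divided by $\sigma$, and we assume $q>0$ and $\eta=s-q>0$.

We allow any continuous growth curve $B\geq0$ which is positive just on a bounded open interval, and is smooth there with $(\ln B)''<0$. This includes the parabola $B\propto(T-T_-)(T_+-T)$ with $T_-=278$\,K and $T_+=313$\,K, and any narrower one with the same centre. Indeed $\ln(T-T_-)$ is concave in $u=T^4$, and so is $\ln(T_+-T)$ when $3(T_+-T)<T$. We regard $B_i=B(u_i)$ as a function of $y$, with derivative $B_i'$.

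An equilibrium is {\it living} if $n>0$, {\it uninvadable} if every $g_j\leq0$, and {\it stable} if its Jacobian has no eigenvalue with positive real part. The Gaia principle asserts that, whenever living equilibria exist, exactly one is stable, and it has greater cover than any other.

We first show that greatest cover implies uninvadability. Call a state {\it viable} if $g_i\geq0$ for each species present. Viable states form a compact set containing the equilibria. Take one of greatest cover $n>0$, and suppose $g_j>0$ for some $j$, present or not.

If $y/n=c_j$, replace the population by species $j$ alone. Otherwise $y/n$ lies between $c_j$ and the $c_i$ of some species present, possibly at $c_i$. Replace the population by the mixture of $i$ and $j$ with the same $n$ and $y$, which changes no growth rate. Then transfer a little area from $i$ to $j$. By (\ref{local}) this moves $u_i$ towards $u_j$, so log-concavity makes $g_i>0$, while $g_j$ stays positive. In either case every species present now has $g>0$, and the cover can be increased, a contradiction. The viable states of greatest cover are therefore uninvadable equilibria, and are exactly the equilibria of greatest cover.

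To treat stability we need to know which species grows fastest. Where both are positive, $B_j/B_{j+1}$ increases strictly with $y$. The two curves thus cross at a single point $y_j$ between their peaks, and there $B_j'>0>B_{j+1}'$. If they do not overlap, let $y_j$ be any point between the peaks where both vanish. Species $j$ grows fastest on $[y_j,y_{j-1}]$, with $y_0=\infty$ and $y_M=-\infty$. An uninvadable living equilibrium consequently contains one species or two adjacent ones.

Put
\[
h_i(y)=1-\gamma c_iB_i'/B_i^2=1+\gamma c_i(1/B_i)' .
\]
For each adjacent pair with $c_jc_{j+1}>0$, let $i$ be the member whose albedo is nearer that of bare ground, and suppose that
\begin{equation}
B_i(y_j)>0,\qquad h_i(y_j)\geq0. \label{cond}
\end{equation}
We shall prove that this condition implies the Gaia principle.

At an equilibrium each absent species contributes an eigenvalue $g_j$. The species present share the value $B=\gamma/x$, and their block of the Jacobian is $a_i(-B+xB_i'c_l)$, with diagonal entries $-a_iBh_i$. For an adjacent pair its determinant is
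\[
a_ja_{j+1}\gamma\,(B_j'-B_{j+1}')(c_{j+1}-c_j)>0 .
\]
At least one member has $c_iB_i'\leq0$ and so $h_i\geq1$. The other has $h_i\geq0$, either for the same reason or by (\ref{cond}). The trace is therefore negative. It follows that a living equilibrium is stable exactly when it is uninvadable and $h_i\geq0$ for the species present. A single species at greatest cover must have $h_i\geq0$, since otherwise a slightly larger area would be viable. Every equilibrium of greatest cover is thus stable.

For uniqueness, define
\[
n(y)=\max\{0,\,1-\gamma/\max_iB_i(y)\},\qquad
\Phi(y)=c_jn(y)-y\quad\text{for }y_j<y<y_{j-1}.
\]
An uninvadable living equilibrium has cover $n(y)$, is determined by $y$, and satisfies $\Phi(y+)\leq0\leq\Phi(y-)$. All jumps of $\Phi$ are downward. Its slope is $-1$ on intervals where $n=0$, and $-h_j$ where $n>0$.

Suppose there were stable living equilibria at $y'<y''$. Take $y$ between them, with $y_j<y<y_{j-1}$ and $n(y)>0$. If $c_j=0$ then $h_j=1$. If $c_j>0$ then $h_j$ is strictly increasing, because $1/B_j$ is strictly convex. It is non-negative at $\max(y',y_j)$: by stability if $y'>y_j$, and by (\ref{cond}) otherwise. So $h_j(y)>0$. If $c_j<0$ then $h_j$ is strictly decreasing, and the same argument applies at $\min(y'',y_{j-1})$. Hence $\Phi$ decreases strictly on $(y',y'')$, contradicting $\Phi(y'+)\leq0\leq\Phi(y''-)$. This establishes the principle under (\ref{cond}).

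Now take the standard parameters: the parabola above with peak value 1, $\gamma=0.3$ and $q=2.06425\times10^9$\,K$^4$. Life requires $\eta>0$, since otherwise $u_i\leq q<278^4$. A living equilibrium has $x\geq0.3$, so $1-A_p\geq0.15$, and $u_i<313^4$ then forces $\eta<6.4\times10^{10}$.

Let a pair in (\ref{cond}) differ in albedo by $d$. Then $|c_i|+d\leq1/2$, so $|c_i|d\leq1/16$. At the crossing their temperatures are $295.5\pm\Delta$, where
\[
qd=(295.5+\Delta)^4-(295.5-\Delta)^4\geq8(295.5)^3\Delta .
\]
Thus $\Delta\leq10d\leq5$. It follows that $B_i\geq45/49$, and that
\[
\left|\frac{dB}{du}\right|\leq\frac{2\Delta}{17.5^2\times4\times290.5^3}\leq6.66\times10^{-10}\,d .
\]
Therefore
\[
\gamma c_iB_i'\leq0.3\times6.4\times10^{10}\times6.66\times10^{-10}/16<0.8<(45/49)^2,
\]
and (\ref{cond}) holds. We have shown:

(IV) {\it An equilibrium of greatest cover, if living, is always uninvadable. Under condition (\ref{cond}) it is unique and is the only stable living equilibrium. At the standard parameter values this is so for every insolation, any number of species and any distinct albedos in $[0,1]$.}

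Condition (\ref{cond}) is empty unless two species lie on the same side of bare ground. Suppose that two do, and label them 1 and 2, with $c_1c_2>0$ and $|c_1|<|c_2|$. Fix $\gamma<1$, and choose $n_2>0$ with $n_2c_2/c_1<1-\gamma$. For given $q$, choose $s$ so that species 2 alone, at cover $n_2$, has the optimal temperature. By (\ref{local}), species 1 alone has that temperature at cover
\[
n_1=\frac{n_2c_2+q(c_2-c_1)/\eta}{c_1}.
\]
As $q\to0$, $\eta$ tends to a positive limit, so we can fix $q>0$ with $n_2<n_1<1-\gamma$.

Now narrow the growth parabola, keeping its peak value 1. Each of the two species, alone, has $g_i>0$ at cover $n_i$ and $g_i=-\gamma$ slightly above. In between lies an equilibrium, at which $\partial g_i/\partial a_i<0$ because $\ln(xB_i)$ is concave. Every other species has a value of $u$ differing from $u_i$ by a fixed amount, and cannot grow if the parabola is narrow enough. There are then two asymptotically stable equilibria with different cover. Hence:

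(V) {\it A set of species obeys the Gaia principle for all death rates, all $s>q>0$ and all allowed growth curves if and only if at most one is darker than bare ground and at most one is paler.}

The two sets examined by Ackland, black/white and black/grey/white, are both of this special kind.

He also reported the principle to be robust when the death rate depends on species, but this is not so in general. Take the standard black and white daisies, with albedos $0.25$ and $0.75$, and let $\gamma_b=0.2$, $\gamma_w=0.3$. Choose $s=(295.5^4+0.075q)/0.325\approx2.39\times10^{10}$. White alone is then in equilibrium at its optimal temperature, with $x=0.3$. Any other equilibrium containing white has $x>0.3$, and black alone cannot live, since it would have $u_b\geq s/2>313^4$. This state therefore has the greatest cover. Yet a black daisy in it has a temperature between $295.5$\,K and $305.5$\,K, so $g_b>0.3\times33/49-0.2>0$, and the state is unstable.

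\section{Conclusions}

With fast regrowth and small mutations, 2D daisyworld does possess a free energy, given by (\ref{boltz}), and its planetary albedo follows the corresponding Boltzmann distribution. The quantity optimised is not the amount of life. Under Ackland's rules it is the lifetime of a daisy, and the temperature he observed is the one predicted by that principle. In 0D the maximum life principle is true for arbitrarily many species at the standard parameter values. It is true at all parameter values only when no two species lie on the same side of bare ground.

The scope of these results should be kept in mind. Result (I) holds for any mutation size, but the constant in (II) depends on $N$. We have not treated the limit of a large lattice at fixed $r$ and $\epsilon$, where broad albedo distributions and deserts can occur, so the agreement with the published simulation extends beyond what is proved. Results (IV) and (V) classify equilibria by linear stability, and do not determine their basins of attraction.

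\section{References}

Ackland, G.J. (2004). Maximization principles and daisyworld. J. Theor. Biol. 227, 121--128; arXiv:cond-mat/0307567.

Ackland, G.J., Clark, M.A. and Lenton, T.M. (2003). Catastrophic desert formation in Daisyworld. J. Theor. Biol. 223, 39--44.

Barbour, A.D. (1990). Stein's method for diffusion approximations. Probab. Theory Relat. Fields 84, 297--322.

Champagnat, N. and Hass, V. (2023). Convergence of population processes with small and frequent mutations to the canonical equation of adaptive dynamics. arXiv:2303.09936.

Champagnat, N. and Lambert, A. (2007). Evolution of discrete populations and the canonical diffusion of adaptive dynamics. Ann. Appl. Probab. 17, 102--155.

D\'ebarre, F., Hauert, C. and Doebeli, M. (2014). Social evolution in structured populations. Nature Communications 5, 3409.

Ethier, S.N. and Kurtz, T.G. (1986). Markov Processes: Characterization and Convergence. New York: Wiley.

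Hairer, M., Mattingly, J.C. and Scheutzow, M. (2011). Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations. Probab. Theory Relat. Fields 149, 223--259.

Lehmann, L. (2012). The stationary distribution of a continuously varying strategy in a class-structured population under mutation--selection--drift balance. J. Evol. Biol. 25, 770--787.

Lenton, T.M. and Lovelock, J.E. (2001). Daisyworld revisited: quantifying biological effects on planetary self-regulation. Tellus 53B, 288--305.

Metz, J.A.J., Mylius, S.D. and Diekmann, O. (2008). When does evolution optimize? Evol. Ecol. Res. 10, 629--654.

Mullon, C., Pe\~na, J. and Lehmann, L. (2024). The evolution of environmentally mediated social interactions and posthumous spite under isolation by distance. PLoS Comput. Biol. 20, e1012071.

Pujol, T., Fort, J. and M\'endez, V. (2005). Consequences of inter-specific competition among multiple adaptive species in Daisyworld. Theor. Appl. Climatol. 81, 137--147.

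Saunders, P.T. (1994). Evolution without natural selection: further implications of the Daisyworld parable. J. Theor. Biol. 166, 365--373.

Sella, G. and Hirsh, A.E. (2005). The application of statistical physics to evolutionary biology. Proc. Natl. Acad. Sci. USA 102, 9541--9546.

von Bloh, W., Block, A. and Schellnhuber, H.J. (1997). Self-stabilization of the biosphere under global change: a tutorial geophysiological approach. Tellus 49B, 249--262.

Watson, A.J. and Lovelock, J.E. (1983). Biological homeostasis of the global environment: the parable of Daisyworld. Tellus 35B, 284--289.

Wood, A.J., Ackland, G.J. and Lenton, T.M. (2006). Mutation of albedo and growth response produces oscillations in a spatial Daisyworld. J. Theor. Biol. 242, 188--198.

Wood, A.J., Ackland, G.J., Dyke, J.G., Williams, H.T.P. and Lenton, T.M. (2008). Daisyworld: a review. Rev. Geophys. 46, RG1001.

Wood, A.J. and Coe, J.B. (2007). A fitness based analysis of Daisyworld. J. Theor. Biol. 249, 190--197.

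\end{document}
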